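\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Hb}{\mathrm{H}_{\mathrm b}}
\newcommand{\Hcb}{\mathrm{H}_{\mathrm{cb}}}
\newcommand{\Li}{L^\infty}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Symplectic stability via Gram matrices]{Stability in bounded cohomology
for symplectic groups via Gram matrices}
\author{Claude}
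\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De la Cruz Mengual and Hartnick that
the real and complex symplectic groups, and their lattices, are stable in
(continuous) bounded cohomology. In degree $q$ the groups $\Sp_{2r}$ are shown
to be stable for $r\geq q$. The proof uses bounded functions of tuples of
vectors modulo functions of their Gram matrices. These form a complex which is
exact by Fubini's theorem, and stability follows by dimension shifting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
Let $k\in\{\bbR,\bbC\}$. We regard $\Sp_{2r}(k)$ as the lower right block of
$\Sp_{2r+2}(k)$, and we write $\Hb^\bullet$ and $\Hcb^\bullet$ for bounded and
continuous bounded cohomology. This article contains a new proof of the
following two stability theorems, which are due, with a range exponential in
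$q$, to De la Cruz Mengual and Hartnick \cite[Theorems 1.1 and 1.2]{DMH1}.

\begin{thm}\label{thm:lattices}
For each $r\geq1$ choose a lattice $\Gamma_r<\Sp_{2r}(k)$. Then
\[
\Hb^q(\Gamma_{r+1})\cong\Hb^q(\Gamma_r)\qquad\text{for all } r\geq q+1.
\]
If $\Gamma_r\subset\Gamma_{r+1}$, as for $\Sp_{2r}(\bbZ)$ and
$\Sp_{2r}(\bbZ[i])$, then the isomorphism is given by restriction.
\end{thm}

\begin{thm}\label{thm:groups}
For each $r\geq 0$, the restriction map
$\Hcb^q(\Sp_{2r+2}(k))\to\Hcb^q(\Sp_{2r}(k))$ is bijective for $q\leq r$ and
injective for $q=r+1$.
\end{thm}

The first theorem of this kind was proved by Monod \cite{Mon-Stab} for general
and special linear groups. The proof in \cite{DMH1} feeds measured Stiefel
complexes of isotropic tuples into a version of Quillen's spectral sequence
argument, and most of the work goes into contracting these complexes by random
homotopies. Its authors later simplified this proof and extended it to other
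classical groups \cite{DMH2,DMH3}, still with an exponential range. Kastenholz
and Sroka \cite{KS} obtained the range $r\geq 2q+3$ for $\Sp_{2r}(\bbZ)$, and
hence for $\Sp_{2r}(\bbR)$, by carrying norm estimates through a connectivity
proof for complexes of hyperbolic split injections. For $k=\bbC$, results
sharper than Theorem \ref{thm:groups} are available in degrees three and four
\cite{DM,GCQ}. Stability was originally predicted by the conjecture that
$\Hcb^\bullet$ agrees with continuous cohomology for connected semisimple Lie
groups with finite center; a counterexample to that conjecture, for
$\SL_3(\bbC)$, is given in \cite{KRS}.

\subsection{Tuples of vectors and their Gram matrices}
Stiefel complexes are used because Quillen's method asks for a transitive
action on simplices. We give up transitivity and let $G=\Sp_{2r}(k)$ act on all
$p$-tuples in $V=k^{2r}$. For $p\leq 2r$ the generic orbits are parametrized by
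their Gram matrices, which range over the vector space $A_p$ of alternating
$p\times p$ matrices. Put
\[
Q_p:=\Li(V^p)/\Li(A_p).
\]
The proof consists of three observations.
\begin{enumerate}
\item The cohomology of $G$ with coefficients in $Q_1$ is the obstruction to
stability, and stability in low degrees gives vanishing in low degrees with
coefficients in $Q_p$.
\item The complex $0\to Q_1\to Q_2\to\cdots$ is exact, since one can integrate
over the first vector of a tuple and over the first row of a matrix.
\item The map $Q_1\to Q_2$ is zero in cohomology. This comes from the shear
$(v,w)\mapsto(v,v+w)$, which changes neither $v$ nor the Gram matrix.
\end{enumerate}
By (1), (2) and induction on the degree, the map in (3) is also injective in
cohomology, and so the obstruction vanishes. No connectivity theorem or
spectral sequence is needed. The results we quote are the textbook facts listed
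in Appendix \ref{app}.

Several ingredients come from earlier work. The contraction of a product complex
by integration is the one Monod used in \cite{Mon-Stab}, and arguing with
relative groups is customary in homological stability. Generic tuples, their
stabilizers and the complex of their Gram matrices were used by Schlichting and
Sarwar \cite{SS} and by Schlichting \cite{Sch} to study the ordinary homology of
symplectic groups over local rings; our complexes are measurable counterparts of
theirs. In bounded cohomology, the action of $G$ on tuples of lines has served
for computations in low degrees: see \cite{DM}, \cite{GCQ}, and Blatz's
secondary stability, which we know only from the account in
\cite[Section 1.1]{GCQ}. Finally, the comparison between $G$ and its lattices is
a theorem of Monod \cite[Corollary 1.4]{Mon-SS}. We reprove the part of it that
we need, following his strategy for $\SL_d$ in \cite{Mon-Van}.

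\subsection{Outlook}
The stability range of \cite{Sch} in ordinary homology is roughly $q\leq2r$, and
it is natural to ask whether Theorem \ref{thm:groups} holds in a similar range.
In our induction the limiting term is $Q_3$. We make no claim about orthogonal
or unitary groups, for which the shear does not preserve Gram matrices.

\subsection{Structure of the article}
Section \ref{sec:criteria} contains two general lemmas on coefficient modules.
Observations (1)--(3) are proved in Section \ref{sec:gram}, and the two theorems
in Section \ref{sec:proofs}.

\medskip
\noindent\textbf{Notational conventions.}
We put $G_r:=\Sp_{2r}(k)$, with $G_0$ the trivial group. Functions and Banach
spaces are real, and omitted coefficients are $\bbR$. Finite-dimensional vector
spaces carry the Lebesgue measure class, and homogeneous spaces their invariant
measure class. Morphisms of coefficient modules are weak-$*$ continuous by
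definition. A finite sequence is called exact if it is exact at each of its
interior terms.

\section{Vanishing criteria for coefficient modules}\label{sec:criteria}

In this section $G$ is any locally compact second countable group. Both lemmas
are standard, and we include their proofs.

\subsection{Dimension shifting}

\begin{lem}\label{lem:shift}
Let $n\geq0$, and let $0\to E_1\to E_2\to\dots\to E_{n+2}$ be an exact sequence
of coefficient $G$-modules such that
\[
\Hcb^{n+2-p}(G;E_p)=0\qquad\text{for }3\leq p\leq n+2.
\]
Then $\Hcb^n(G;E_1)\to\Hcb^n(G;E_2)$ is injective.
\end{lem}

\begin{proof}
For $n=0$ the map is the inclusion $E_1^G\to E_2^G$. Let $n\geq1$. The image of
$E_1$ is the kernel of $E_2\to E_3$, so $E_2/E_1$ is a coefficient module. The
sequence $0\to E_2/E_1\to E_3\to\dots\to E_{n+2}$ satisfies the hypotheses for
$n-1$. By induction, $\Hcb^{n-1}(G;E_2/E_1)$ embeds into $\Hcb^{n-1}(G;E_3)=0$.
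Now apply the long exact sequence (F2).
\end{proof}

\subsection{Adding parameters}
The next lemma is what allows us to work with a continuum of orbits.

\begin{lem}\label{lem:param}
Let $(A,\nu)$ be a standard probability space with trivial $G$-action.
\begin{enumerate}
\item[(i)] If $F'\xrightarrow{\alpha}F\xrightarrow{\beta}F''$ is an exact
sequence of weak-$*$ continuous linear maps between duals of separable Banach
spaces, then $\Li(A;F')\to\Li(A;F)\to\Li(A;F'')$ is exact.
\item[(ii)] If $E$ is a coefficient $G$-module and $\Hcb^q(G;E)=0$, then
$\Hcb^q(G;\Li(A;E))=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We view elements of $\Li(A;F)$ as bounded operators $T\colon L^1(A)\to F$.

(i) Suppose that $\beta T=0$. By the open mapping theorem there is a constant
$C$ such that every $y\in\ker\beta$ has an $\alpha$-preimage of norm at most
$C\|y\|$. Let $\mathcal P$ be a finite partition of $A$ into sets of positive
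measure. For $B\in\mathcal P$ choose $x_B\in F'$ with
$\alpha x_B=T(1_B)/\nu(B)$ and $\|x_B\|\leq C\|T\|$, and put
\[
T_{\mathcal P}\varphi:=\sum_{B\in\mathcal P}\Big(\int_B\varphi\,d\nu\Big)\,x_B
\qquad(\varphi\in L^1(A)).
\]
Then $\|T_{\mathcal P}\|\leq C\|T\|$, and $\alpha T_{\mathcal P}\varphi=T\varphi$
if $\varphi$ is constant on each $B\in\mathcal P$. Order the partitions by
refinement modulo null sets. By the Banach--Alaoglu theorem, the net
$(T_{\mathcal P})$ has a cluster point $T'\colon L^1(A)\to F'$ for pointwise
weak-$*$ convergence, with $\|T'\|\leq C\|T\|$. As $\alpha$ is weak-$*$
continuous, $\alpha T'=T$ on simple functions, and hence on $L^1(A)$.

(ii) An operator $L^1(A)\to\Li(G^{q+1};E)$ is $G$-invariant exactly when its
values are. The complexes of (F1) therefore satisfy
$C^\bullet(G;\Li(A;E))=\Li(A;C^\bullet(G;E))$, and (i) applies.
\end{proof}

\subsection{Stable pairs}

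\begin{defn}
Let $K<H$ be closed subgroups of $G$ and let $n\geq0$. The pair $(H,K)$ is
\emph{$n$-stable} if the restriction $\Hcb^q(H)\to\Hcb^q(K)$ is bijective for
$q\leq n$ and injective for $q=n+1$.
\end{defn}

Every pair is $0$-stable by (F1). If $(H,K)$ and $(K,L)$ are $n$-stable, then so
is $(H,L)$.

\begin{cor}\label{cor:pairs}
The pair $(H,K)$ is $n$-stable if and only if
\[
\Hcb^q\big(G;\Li(G/K)/\Li(G/H)\big)=0\qquad\text{for all }q\leq n.
\]
In this case, for every $A$ as in Lemma \ref{lem:param},
\[
\Hcb^q\big(G;\Li(A\times G/K)/\Li(A\times G/H)\big)=0
\qquad\text{for all }q\leq n.
\]
\end{cor}

\begin{proof}
Let $E:=\Li(G/K)/\Li(G/H)$. By (F2) and (F3) there is a long exact sequence
\[
\cdots\to\Hcb^q(H)\xrightarrow{\mathrm{res}}\Hcb^q(K)\to\Hcb^q(G;E)\to
\Hcb^{q+1}(H)\xrightarrow{\mathrm{res}}\Hcb^{q+1}(K)\to\cdots,
\]
which gives the first assertion. The module in the second assertion is
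$\Li(A;E)$ by Lemma \ref{lem:param}(i), so Lemma \ref{lem:param}(ii) applies.
\end{proof}

\section{The symplectic Gram complexes}\label{sec:gram}

Fix $r\geq1$, and let $G:=G_r$ and $V:=k^{2r}$. We choose the symplectic form
$\omega$ so that the planes spanned by $e_{2i-1},e_{2i}$ are mutually orthogonal
and $\omega(e_{2i-1},e_{2i})=1$.

\subsection{Stabilizers and orbits}
For $1\leq p\leq 2r$ let $S_p<G$ be the subgroup fixing each of
$e_1,\dots,e_p$. For $1\leq m\leq r$ the group $S_{2m-1}$ is the stabilizer of a
non-zero vector in $G_{r-m+1}$, so that
\begin{equation}\label{eq:stab}
S_{2m}=G_{r-m}\qquad\text{and}\qquad S_{2m-1}=N_m\rtimes G_{r-m},
\end{equation}
where $N_m$ is the Heisenberg group of dimension $2(r-m)+1$ over $k$. In
particular, $N_m$ is amenable and non-compact. By (F4), inflation along
$S_{2m-1}\to S_{2m}$ is an isomorphism. Restriction is a left inverse of it,
hence
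\begin{equation}\label{eq:odd}
\mathrm{res}\colon\Hcb^q(S_{2m-1})\to\Hcb^q(S_{2m})
\quad\text{is bijective for all }q.
\end{equation}

Recall that $A_p$ is the space of alternating $p\times p$ matrices over $k$. Thus
$A_0$ and $A_1$ are points, and we identify $A_2$ with $k$ via the upper right
entry. The \emph{Gram map} is the $G$-invariant map
\[
\pi\colon V^p\to A_p,\qquad
\pi(v_1,\dots,v_p):=\big(\omega(v_i,v_j)\big)_{i,j}.
\]

\begin{lem}\label{lem:orbits}
For $1\leq p\leq2r$ there is, up to null sets, a $G$-equivariant and
measure-class preserving Borel isomorphism
$\Phi\colon A_p\times G/S_p\to V^p$ with $\pi\Phi(a,y)=a$. For $p=2$ one can take
$\Phi(t,gS_2)=(ge_1,\,t\,ge_2)$.
\end{lem}

\begin{proof}
Regard tuples as $2r\times p$ matrices. Then $\GL_p(k)$ acts on $V^p$ from the
right, commuting with $G$, and $\pi(xc)=c^{\top}\pi(x)c$. The alternating
matrices of maximal rank form a single $\GL_p(k)$-orbit $A_p^\circ$, which is
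open and conull in $A_p$. Let $\Omega\subset V^p$ be the set of linearly
independent tuples with Gram matrix in $A_p^\circ$. It is Zariski open and
contains $\mathbf e:=(e_1,\dots,e_p)$, so it is conull.

By (F5) there is a Borel map $a\mapsto c_a\in\GL_p(k)$ on $A_p^\circ$ with
$\pi(\mathbf e c_a)=a$; for $p=2$ take $c_t=\mathrm{diag}(1,t)$. By Witt's
theorem (F6), $\Omega\cap\pi^{-1}(a)$ is the $G$-orbit of $\mathbf e c_a$, and
the stabilizer of this tuple is $S_p$. Hence
\[
\Phi\colon A_p^\circ\times G/S_p\to\Omega,\qquad
\Phi(a,gS_p):=g\,\mathbf e\,c_a
\]
is an equivariant Borel bijection, and so a Borel isomorphism.

Transport a probability measure in the Lebesgue class of $\Omega$ to a measure
$\mu$ on $A_p^\circ\times G/S_p$. Its marginal on $A_p^\circ$ is
$\GL_p(k)$-quasi-invariant, so it lies in the Lebesgue class by (F5). Let
$\lambda$ be a probability measure in the Haar class of $G$. Since $\mu$ is
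$G$-quasi-invariant, a Borel set $B$ is $\mu$-null if and only if
\[
\int_G\mu(g^{-1}B)\,d\lambda(g)=\int\lambda\{g\in G\mid(a,gy)\in B\}\,d\mu(a,y)
\]
vanishes. By (F5), the last integrand is zero precisely when the slice of $B$
over $a$ is null in $G/S_p$. Thus $\mu$ lies in the product measure class.
\end{proof}

In particular, $\pi^*$ embeds $\Li(A_p)$ into $\Li(V^p)$ as a weak-$*$ closed
submodule.

\begin{defn}
For $1\leq p\leq2r$, let $Q_p$ be the coefficient $G$-module
$\Li(V^p)/\pi^*\Li(A_p)$.
\end{defn}

\begin{cor}\label{cor:Q}
If $(G_r,G_{r-\lceil p/2\rceil})$ is $n$-stable, then $\Hcb^q(G;Q_p)=0$ for all
$q\leq n$. For $p=1$ the converse holds as well.
\end{cor}

\begin{proof}
By \eqref{eq:stab} and \eqref{eq:odd}, the given pair is $n$-stable if and only
if $(G,S_p)$ is. By Lemma \ref{lem:orbits},
$Q_p\cong\Li(A_p\times G/S_p)/\Li(A_p)$. Apply Corollary \ref{cor:pairs} with
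$(H,K)=(G,S_p)$, recalling for the converse that $A_1$ is a point.
\end{proof}

\subsection{Exactness}
Number the vectors of a tuple in $V^{p+1}$, and the rows and columns of a matrix
in $A_{p+1}$, from $0$ to $p$. Let $\delta_i\colon V^{p+1}\to V^p$ delete vector
$i$, and let $\delta_i\colon A_{p+1}\to A_p$ delete row and column $i$. In both
cases $d:=\sum_{i=0}^p(-1)^i\delta_i^*$ is a morphism between the corresponding
$\Li$-spaces, and $d^2=0$. Since $\pi\delta_i=\delta_i\pi$, it induces morphisms
$d\colon Q_p\to Q_{p+1}$. We call $(Q_\bullet,d)$ the \emph{Gram complex} of
$V$.

\begin{lem}\label{lem:exact}
The following sequences are exact:
\begin{enumerate}
\item[(i)] $0\to E\to\Li(V;E)\to\Li(V^2;E)\to\cdots$, for every coefficient
$G$-module $E$;
\item[(ii)] $0\to\Li(A_0)\to\Li(A_1)\to\Li(A_2)\to\cdots$;
\item[(iii)] $0\to Q_1\to Q_2\to\dots\to Q_{2r-1}$.
\end{enumerate}
\end{lem}

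\begin{proof}
Give the vectors of a tuple, and the entries above the diagonal of a matrix,
independent standard Gaussian distributions. Let $h$ be integration over the
variables forgotten by $\delta_0$: the initial vector in (i), and the initial
row in (ii). By Fubini's theorem, $h$ is well defined on function classes and
satisfies $h\delta_0^*=\id$ and $h\delta_i^*=\delta_{i-1}^*h$ for $i\geq1$. Hence
$hd+dh=\id$, which proves (i) and (ii).

For (iii), let $1\leq p\leq2r-2$, and let $f\in\Li(V^p)$ satisfy
$df=\pi^*\varphi$ with $\varphi\in\Li(A_{p+1})$. Then $\pi^*d\varphi=0$, and
hence $d\varphi=0$ because $p+2\leq2r$. By (ii), $\varphi=d\psi$ for some
$\psi\in\Li(A_p)$. By (i), $f-\pi^*\psi=df'$ for some $f'\in\Li(V^{p-1})$. So the
class of $f$ comes from $Q_{p-1}$ if $p\geq2$. If $p=1$, then $f$ is constant and
its class is zero.
\end{proof}

\subsection{The first differential}

\begin{klem}\label{lem:shear}
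The map $\Hcb^q(G;Q_1)\to\Hcb^q(G;Q_2)$ induced by $d$ is zero for every $q$.
\end{klem}

\begin{proof}
Let $M\subset\Li(V^2)$ consist of the functions of $(v,w)$ that depend only on
$\omega(v,w)$ and $v$. The explicit map $\Phi$ of Lemma \ref{lem:orbits}
identifies the inclusion $M\subset\Li(V^2)$ with
$\Li(A_2\times G/S_1)\subset\Li(A_2\times G/S_2)$. By \eqref{eq:odd}, the pair
$(S_1,S_2)$ is $n$-stable for all $n$, so Corollary \ref{cor:pairs} gives
\begin{equation}\label{eq:M}
\Hcb^q\big(G;\Li(V^2)/M\big)=0\qquad\text{for all }q.
\end{equation}
The linear automorphisms
\[
u(v,w):=(v,v+w)\qquad\text{and}\qquad\sigma(v,w):=(w,v)
\]
of $V^2$ commute with $G$ and preserve $\omega(v,w)$ up to sign. They therefore
induce endomorphisms $u^*$ and $\sigma^*$ of $Q_2$. Since $u$ changes neither $v$
nor $\omega(v,w)$, it fixes every function in $M$. Hence $1-u^*$ factors as
\[
Q_2\longrightarrow\Li(V^2)/M\longrightarrow Q_2,
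\]
and by \eqref{eq:M} it induces zero in cohomology. Finally, for $f\in\Li(V)$,
\[
df(v,w)=f(w)-f(v)=\big(f(w)-f(v+w)\big)-\big(f(v)-f(w+v)\big).
\]
This says that $d=(1-\sigma^*)\circ(1-u^*)\circ\delta_0^*$ as maps $Q_1\to Q_2$,
and the lemma follows.
\end{proof}

\section{Stability for symplectic groups and their lattices}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:groups}}
We prove the following statement by induction on $n$:
\begin{equation}\label{eq:claim}
(G_r,G_s)\text{ is $n$-stable whenever } r\geq s\geq n.
\end{equation}
The theorem is the case of the pair $(G_{n+1},G_n)$.

Every pair is $0$-stable, so let $n\geq1$ and assume \eqref{eq:claim} for all
smaller values of $n$. By composing restriction maps we reduce to the case
$s=r-1$, where $r\geq n+1$. Consider the Gram complex for $G=G_r$. By Corollary
\ref{cor:Q} we must show that $\Hcb^q(G;Q_1)=0$ for $q\leq n$. For $q<n$ this
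follows from the same corollary and the induction hypothesis.

Since $n+2\leq2n+1\leq2r-1$, the sequence $0\to Q_1\to\dots\to Q_{n+2}$ is exact
by Lemma \ref{lem:exact}. Let $3\leq p\leq n+2$ and put $j:=n+2-p$. Then
$0\leq j<n$ and
\[
r-\lceil p/2\rceil\ \geq\ (n+1)-(p-1)\ =\ j.
\]
By induction $(G_r,G_{r-\lceil p/2\rceil})$ is $j$-stable, so
$\Hcb^{j}(G;Q_p)=0$ by Corollary \ref{cor:Q}. Lemma \ref{lem:shift} now shows
that $\Hcb^n(G;Q_1)\to\Hcb^n(G;Q_2)$ is injective. This map is zero by Key Lemma
\ref{lem:shear}, and therefore $\Hcb^n(G;Q_1)=0$.\qed

\subsection{From groups to lattices}
Theorem \ref{thm:lattices} could now be deduced from
\cite[Corollary 1.4]{Mon-SS}, as in \cite{DMH1}. The following weak form of
Monod's vanishing theorem suffices, and it follows from the lemmas above.

\begin{prop}\label{prop:vanish}
Let $E$ be a coefficient $G_r$-module such that $E^N=0$ for every non-compact
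closed subgroup $N<G_r$. Then $\Hcb^n(G_r;E)=0$ for $0\leq n<r$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. Let $0\leq n<r$ and
$1\leq p\leq n+1$. We claim that $\Hcb^{n+1-p}(S_p;E)=0$. If $p=2m-1$, this
follows from \eqref{eq:stab} and (F4), because $E^{N_m}=0$. If $p=2m$, it follows
from the induction hypothesis for $S_p=G_{r-m}$, because $n+1-2m<r-m$.

By Lemma \ref{lem:orbits} we have $\Li(V^p;E)\cong\Li(A_p;\Li(G_r/S_p;E))$. The
claim, (F3) and Lemma \ref{lem:param}(ii) thus give
\[
\Hcb^{n+1-p}\big(G_r;\Li(V^p;E)\big)=0\qquad\text{for }1\leq p\leq n+1.
\]
By Lemma \ref{lem:exact}(i) we may apply Lemma \ref{lem:shift} with
$E_{p+1}:=\Li(V^p;E)$ for $0\leq p\leq n+1$. It shows that $\Hcb^n(G_r;E)$ embeds
into $\Hcb^n(G_r;\Li(V;E))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
The module $\Li(G_r/\Gamma_r)/\bbR$ is isomorphic to the module of bounded
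functions of mean zero on $G_r/\Gamma_r$. By Moore's theorem (F7) it satisfies
the hypothesis of Proposition \ref{prop:vanish}. Hence $(G_r,\Gamma_r)$ is
$(r-1)$-stable by Corollary \ref{cor:pairs}. Together with Theorem
\ref{thm:groups}, this shows that for $r\geq q+1$ the three restriction maps
\[
\Hb^q(\Gamma_{r+1})\longleftarrow\Hcb^q(G_{r+1})\longrightarrow
\Hcb^q(G_r)\longrightarrow\Hb^q(\Gamma_r)
\]
are bijective. The assertion about nested lattices follows from the
functoriality of restriction.
\end{proof}

\appendix
\section{Background material}\label{app}

\subsection{Coefficient modules and their cohomology}
Our reference is \cite{Mon-Book}. Let $G$ be locally compact and second
countable. A \emph{coefficient $G$-module} is the dual of a separable Banach
space on which $G$ acts continuously by linear isometries. A \emph{morphism} is
a weak-$*$ continuous equivariant linear map. Weak-$*$ closed submodules, and the
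quotients by them, are again coefficient modules.

Let $E$ be a coefficient module, and let $X$ and $Y$ be finite products of
homogeneous $G$-spaces and of standard probability spaces with trivial action.
(This covers $V^p$, as $V\smallsetminus\{0\}$ is homogeneous.) The space
$\Li(X;E)$ of classes of bounded weak-$*$ measurable maps is a coefficient
module. It is canonically the space of bounded operators $L^1(X)\to E$, and
$\Li(X\times Y;E)=\Li(X;\Li(Y;E))$; see \cite[Section 2]{Mon-Book}. If an
equivariant map $X\to Y$ sends the measure class of $X$ to that of $Y$, then
pullback along it is isometric and is adjoint to the push-forward of densities.
It is therefore a morphism with weak-$*$ closed image.

\begin{enumerate}
\item[(F1)] $\Hcb^\bullet(G;E)$ is the cohomology of the complex
$C^q(G;E):=\Li(G^{q+1};E)^G$ with the homogeneous differential
\cite[Section 7.5]{Mon-Book}. Its terms are duals of separable Banach spaces and
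its differentials are weak-$*$ continuous. One has $\Hcb^0(G;E)=E^G$ and
$\Hcb^1(G;\bbR)=0$, and $\Hcb^\bullet=\Hb^\bullet$ for discrete groups.
\item[(F2)] A short exact sequence of coefficient modules and morphisms induces
a long exact sequence in $\Hcb^\bullet(G;-)$ \cite[Section 8.2]{Mon-Book}.
\item[(F3)] For a closed subgroup $H<G$ there is an induction isomorphism
$\Hcb^\bullet(H;E)\cong\Hcb^\bullet(G;\Li(G/H;E))$. For closed subgroups $K<H$,
it identifies the restriction $\Hcb^\bullet(H)\to\Hcb^\bullet(K)$ with the map
induced by $\Li(G/H)\subset\Li(G/K)$ \cite[Section 10.1]{Mon-Book}.
\item[(F4)] If $N$ is an amenable closed normal subgroup of $G$, then inflation
$\Hcb^\bullet(G/N;E^N)\to\Hcb^\bullet(G;E)$ is an isomorphism
\cite[Sections 7.5 and 8.5]{Mon-Book}.
\end{enumerate}

\subsection{Three classical theorems}
\begin{enumerate}
\item[(F5)] For a closed subgroup $H<G$, the projection $G\to G/H$ has a Borel
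section. The null sets of any quasi-invariant probability measure on $G/H$ are
the sets whose preimage in $G$ is Haar null \cite[Section 1]{Mackey}.
\item[(F6)] (Witt) A form-preserving linear isomorphism between two subspaces of
a symplectic vector space extends to a symplectic automorphism
\cite[Theorem 7.4]{Taylor}.
\item[(F7)] (Moore) If $\Gamma$ is a lattice in a connected non-compact simple
Lie group $G$ with finite center, then every non-compact closed subgroup of $G$
is ergodic on $G/\Gamma$ \cite[Theorem 2.2.6]{Zimmer}.
\end{enumerate}

\end{document}
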